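# Pinchings of von Neumann Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract** *We prescribe, with one orthogonal decomposition, the diagonal blocks of all the operators in a von Neumann algebra. For blocks of bounded size, and under a uniformity condition which cannot be omitted, we give a necessary and sufficient condition for this to be possible on every subspace of finite codimension.*

## Introduction

Let $\mathcal H$ be a separable, infinite dimensional complex Hilbert space. Bourin [3] proved that an operator whose essential numerical range contains the unit disc admits any sequence $\{A_n\}$ with $\sup\|A_n\|<1$ as a block diagonal. Müller and Tomilov [11] replaced the uniform bound by a condition of Blaschke type, and treated finitely many operators, or finitely many powers of one operator, at the same time. In particular, interior points $\lambda_n$ of the joint essential numerical range $W_e$ form a joint diagonal if $\sum{\rm dist}(\lambda_n,\partial W_e)=\infty$. For diagonals of a single self-adjoint operator, see Kadison [9] and Bownik and Jasper [4].

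Here we prescribe the blocks of a whole von Neumann algebra $\mathcal M\subset{\rm L}(\mathcal H)$. For a normal operator, this means prescribing the spectral measure of each basis vector, and not only its barycentre. The case of a ${\rm II}_1$ factor in standard form, with every diagonal entry equal to the trace, is Kadison's 1967 problem on bases of unitaries, recently solved by He, Tang and Zhang [7].

A *compression* of $\mathcal M$ is a map $\Phi(A)=V^*AV$, where $V:\mathcal K\to\mathcal H$ is an isometry and $\mathcal K\neq0$. We say that $V$ *realizes* $\Phi$ and that $\dim\mathcal K$ is the *size* of $\Phi$. Compressions of size one are the vector states $\omega_x(A)=\langle x,Ax\rangle$, $\|x\|=1$.

A sequence $\{\Phi_n\}_{n\ge1}$ is a *pinching of $\mathcal M$ on a subspace $L$* if it has realizations with mutually orthogonal ranges whose sum is $L$. It is a *stable pinching* (for states, a *stable diagonal*) if this holds for every closed $L$ of finite codimension. The theorems of [3] and [11] quoted above are stable in this sense, since their hypotheses only involve $W_e$. Without stability one meets the index obstructions of Kadison [9] and Arveson [2] and, for $\mathcal M={\bf C}^d$, the problem of describing unistochastic matrices.

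For a vector state $\phi$ and a vector $y$, put
$$|y|_\phi=\max\{|\langle y,x\rangle| : x\in\mathcal H,\ \omega_x\le\phi\}.$$
Its square is Uhlmann's transition probability [13] between $\phi$ and $\omega_y$. Call $\{y_n\}$ a *Hilbert–Schmidt sequence* if $y_n=Sz_n$ with $S$ a Hilbert–Schmidt operator and $\|z_n\|\le1$. For blocks of size one, our main result is the following.

> *Suppose that $\mathcal M$ contains no nonzero compact operator. Let $\phi_n$ be vector states with $\sup_n\|\phi_n-\omega\|<2$ for some normal state $\omega$. Then $\{\phi_n\}$ is a stable diagonal of $\mathcal M$ if and only if*
> $$\sum_{n=1}^\infty |y_n|_{\phi_n}^2=\infty$$
> *for every Hilbert–Schmidt sequence of unit vectors $\{y_n\}$.*

The assumption on compact operators is necessary, so our results do not contain those of [3] and [11] for irreducible operators. If $\mathcal M$ is finite dimensional, the assumption involving $\omega$ is automatic and the criterion is the Blaschke condition. In general this assumption cannot be removed, and the Blaschke condition alone is no longer sufficient.

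Section 1 collects properties of compressions. Section 2 proves the criterion for blocks of bounded size and derives the statement above, with an explicit form for spectral measures. Section 3 treats blocks of arbitrary size and ends with the counterexample just mentioned.

## 1. Properties of compressions

Inner products are linear in the second variable, and $x\otimes y$ is the operator $h\mapsto\langle y,h\rangle x$. A closed subspace is identified with its orthogonal projection. For maps on $\mathcal M$, $\Psi\le\Phi$ means that $\Phi-\Psi$ is completely positive. To a compression $\Phi$ we attach the set
$$C(\Phi)=\{X:\mathcal K\to\mathcal H \ :\ X^*(\cdot)X\le\Phi\}.$$
For a state $\phi$, this is the set of vectors $x$ with $\omega_x\le\phi$.

**Proposition 1.** (a) *If $V$ realizes $\Phi$, then $C(\Phi)=\{aV: a\in\mathcal M',\ \|a\|\le1\}$. Hence $C(\Phi)$ is absolutely convex, compact in the weak operator topology, and invariant under contractions of $\mathcal M'$.*

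(b) *For a vector state $\phi$ and a unit vector $y$, we have $|y|_\phi\ge1-\frac12\|\phi-\omega_y\|$.*

(c) *Given a normal state $\omega$ and $\alpha>0$, there are unit vectors $\eta_1,\dots,\eta_J$ and $c>0$ such that $\max_j|\eta_j|_\phi\ge c$ for every vector state $\phi$ with $\|\phi-\omega\|\le2-\alpha$.*

**Proof.** (a) If $X\in C(\Phi)$, then $\sum A_iVk_i\mapsto\sum A_iXk_i$ $(A_i\in\mathcal M)$ defines a contraction on the closed span of $\mathcal MV\mathcal K$. Extended by zero, it is an element $a\in\mathcal M'$ with $X=aV$. Conversely, $A\mapsto V^*A(I-a^*a)V$ is completely positive.

(b), (c) Write $\phi=\omega_\zeta$ and $\omega=\sum_j\omega_{y_j}$. In the standard representation these states are induced by vectors $\zeta',y'$ with $\|\zeta'-y'\|^2\le\|\phi-\omega\|$ ([5], Lemma 2.10). There are intertwining partial isometries $W,W'$ with $W\zeta=\zeta'$ and $W'(\bigoplus y_j)=y'$. The components $a_j$ of $W'^*W$ lie in $\mathcal M'$ and satisfy
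$$\sum_j a_j^*a_j\le I,\qquad {\rm Re}\sum_j\langle y_j,a_j\zeta\rangle={\rm Re}\langle y',\zeta'\rangle\ge1-\tfrac12\|\phi-\omega\|.$$
With a single $y_j$ this gives (b). For (c), choose $J$ with $\sum_{j>J}\|y_j\|^2\le(\alpha/4)^2$. Then $|y_j|_\phi\ge\alpha/(4J)$ for some $j\le J$, and we normalize the nonzero $y_j$. $\diamondsuit$

Suppose that $\mathcal M$ contains no nonzero compact operator. Then $\mathcal M'$ has no matrix algebra as a direct summand, so it is the direct sum of a diffuse finite algebra and a properly infinite algebra. In particular, $\mathcal M'$ contains a diffuse abelian von Neumann algebra with unit $I$. Such an algebra can imitate random scalars.

**Proposition 2.** *Let $\mathcal A$ be a diffuse abelian von Neumann algebra on $\mathcal H$ and let $G$ be a finite dimensional subspace.*

(a) *For each finite probability vector $(p_s)$ there are projections $q_s\in\mathcal A$, with sum $I$, such that $Gq_sG=p_sG$.*

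(b) *For unimodular random variables $\gamma_1,\dots,\gamma_r$ there are unitaries $u_i\in\mathcal A$ such that, for $g,g'\in G$,*
$$\langle g,u_ig'\rangle={\bf E}(\gamma_i)\langle g,g'\rangle,\qquad \langle u_ig,u_jg'\rangle={\bf E}(\bar\gamma_i\gamma_j)\langle g,g'\rangle.$$
*In particular, $G,u_1G,\dots,u_rG$ can be made mutually orthogonal.*

**Proof.** For (a), apply Lyapunov's convexity theorem repeatedly to the nonatomic vector measure $q\mapsto GqG$. In (b), Carathéodory's theorem allows us to assume that the probability space is finite, with weights $p_s$. Put $u_i=\sum_s\gamma_i(s)q_s$. Independent signs give the last assertion. $\diamondsuit$

The next statement is a noncommutative Lyapunov theorem in the sense of Akemann and Anderson [1]. A theorem of this kind is also the tool of [7].

**Proposition 3.** *Suppose that $\mathcal M$ contains no nonzero compact operator. Let $\Phi$ be a compression of finite size, let $X\in\rho\,C(\Phi)$ with $0\le\rho<1$, and let $G$ be finite dimensional. Then $\Phi$ has a realization $V$ with $GV=GX$.*

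**Proof.** We may enlarge $G$ so that it contains the range of some realization. By Proposition 1(a), it then suffices to find, for $a\in\mathcal M'$ with $\|a\|<1$, an isometry $v\in\mathcal M'$ with $GvG=GaG$. Enlarging $G$ again, we may treat the two central summands of $\mathcal M'$ separately.

Let $\mathcal M'$ be finite and diffuse. Write $a=u|a|$ with $u$ unitary, and set $w=|a|+{\rm i}(I-|a|^2)^{1/2}$. A maximal abelian $*$-subalgebra of $\mathcal M'$ containing $w$ is diffuse. So it contains a projection $q$ whose compression to $u^*G+wG+w^*G$ is $\frac12I$. Take $v=u(qw+q^\perp w^*)$.

Let $\mathcal M'$ be properly infinite. Choose isometries $s_j\in\mathcal M'$ with orthogonal ranges, so that $q_j=I-s_js_j^*\to I$ strongly. For $b\in\mathcal M'$ set $\Lambda(b)=GbG$ and $\Lambda_j(b)=\Lambda(q_jb)$. Then $\|\Lambda_j-\Lambda\|\to0$. Let $R$ be a linear right inverse of $\Lambda$ on the finite dimensional space $\Lambda(\mathcal M')$. For large $j$ we can define
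$$b_j=a+R(\Lambda_jR)^{-1}(\Lambda a-\Lambda_ja).$$
We have $\Lambda_jb_j=\Lambda a$ and $b_j\to a$. Fix $j$ with $\|b_j\|\le1$, and put $b=q_jb_j$, $D=(I-b^*b)^{1/2}$. Proposition 2 gives a unitary $u\in\mathcal M'$ with $uDG\perp s_j^*G$. Then $v=b+s_juD$ is an isometry and $GvG=GbG=GaG$. $\diamondsuit$

We also need random phases with prescribed correlations. A *correlation matrix* is a positive semidefinite matrix with unit diagonal. Given such a matrix $\Xi$, let $\theta_i$ be the phases of circular complex Gaussian variables $g_i$ with ${\bf E}(\bar g_ig_j)=\Xi_{ij}$. They have mean zero, and Haagerup's identity ([6], Lemma 3.2) gives
$${\bf E}(\bar\theta_i\theta_j)=f(\Xi_{ij}),\qquad f(z)=\sum_{k\ge0}f_k\,z|z|^{2k},\qquad f_k\ge0,\quad f_0=\frac\pi4,\quad\sum_k f_k=1.\tag{1}$$
The idea of inverting this relation, used in (b) below, goes back to Krivine [10].

**Proposition 4.** (a) *For vectors $\eta,\xi_1,\dots,\xi_r$ of norm at most one, there are unimodular random variables $\gamma_n$ and a correlation matrix $R$ with*
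$$|{\bf E}\gamma_n|\ge\tfrac34|\langle\eta,\xi_n\rangle|,\qquad{\bf E}(\bar\gamma_n\gamma_m)=R_{nm}\langle\xi_n,\xi_m\rangle\quad(n\ne m).$$

(b) *For a matrix $0\le\Gamma\le I$, there are unimodular random variables $\kappa_i$ of mean zero with ${\bf E}(\bar\kappa_i\kappa_j)=-\frac12\Gamma_{ij}$ for $i\ne j$.*

**Proof.** (a) Set $\xi_0=\eta$ and let $\Xi$ be the Gram matrix of $\xi_0,\dots,\xi_r$, with its diagonal raised to $1$. Take $\gamma_n=\bar\theta_0\theta_n$ and $R_{nm}=\sum_kf_k|\Xi_{nm}|^{2k}$. By Schur's product theorem, $R$ is a correlation matrix.

(b) The matrix $\Delta=-\frac12(\Gamma-{\rm diag}\,\Gamma)$ has norm at most $\frac12$. On Hermitian contractions $Z$ with zero diagonal, consider the continuous map
$$Z\mapsto f_0^{-1}\Big(\Delta-\sum_{k\ge1}f_k\big[Z_{ij}|Z_{ij}|^{2k}\big]\Big).$$
The operator norm is submultiplicative for Schur products, so the image has norm at most $(\frac32-f_0)/f_0<1$. Brouwer's theorem yields a fixed point $Z$, for which $f(Z_{ij})=\Delta_{ij}$. Apply (1) to $\Xi=I+Z$. $\diamondsuit$

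## 2. The pinching theorem

The role of Bourin's condition $\sup\|A_n\|<1$ is played by the following one.

**(U)** There are $\delta>0$, states $\phi_n$ and a normal state $\omega$ such that $\Phi_n\ge\delta\phi_n(\cdot)I$ for all $n$ and $\sup_n\|\phi_n-\omega\|<2$.

None of these states has to be faithful. For blocks of size one we may take $\phi_n=\Phi_n$.

If $L$ has finite codimension and $T$ is a self-adjoint trace class operator on $L$, set
$$\beta_n(T,L)=\sup\{{\rm Tr}\,X^*TX \ :\ X\in C(\Phi_n),\ {\rm ran}\,X\subset L\}.$$
This nonnegative number involves only the block $\Phi_n$. Our Blaschke condition is:

**(B)** $\sum_n\beta_n(T,L)=\infty$ for all such $L$ and $T$ for which $T$ has a positive eigenvalue.

**Theorem 1.** *Let $\{\Phi_n\}$ be compressions of $\mathcal M$, of sizes at most $d<\infty$, satisfying* (U). *Then $\{\Phi_n\}$ is a stable pinching if and only if $\mathcal M$ contains no nonzero compact operator and* (B) *holds. In that case, every sequence of compressions of finite sizes which has $\{\Phi_n\}$ as a subsequence is also a stable pinching.*

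**Proof.** Necessity is proved in part 4. For sufficiency we reduce the theorem to a finite problem, following the scheme of [3].

**[P]** Find $\varepsilon>0$ with the following property. For every $L$ of finite codimension, every unit vector $h\in L$ and every integer $p$, there are finitely many indices $n>p$ and realizations $V_n$ of the corresponding $\Phi_n$, with mutually orthogonal ranges in $L$, such that $\sum\|V_n^*h\|^2\ge\varepsilon$.

Suppose that [P] is solved, and fix $L_0$ of finite codimension. Let $\{h_t\}$ run through a countable dense subset of $L_0$, taking each value infinitely often. At stage $t$, finitely many blocks have been placed in $L_0$. Let $L$ be their orthocomplement in $L_0$.

If $Lh_t\ne0$, apply [P] to $Lh_t/\|Lh_t\|$, with $p$ beyond the indices already used. This multiplies the squared distance from $h_t$ to the placed blocks by at most $1-\varepsilon$. Then place the first unused block in what remains of $L_0$, by Proposition 3 with $X=0$. In the limit all blocks are placed and their sum is $L_0$. Additional compressions of finite size can be placed by the same use of Proposition 3, which gives the last assertion of the theorem.

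We solve [P] in three steps.

### *1. A Bessel family*

Let $D_n$ be the absolutely convex set of $X\in C(\Phi_n)$ with range in $L$. We first find finitely many $X_n\in D_n$, $n>p$, such that
$$\sum X_nX_n^*\le I,\qquad\sum\|X_n^*h\|^2\ge\frac1{2d}.\tag{2}$$

Let $\mathcal Z$ be the convex set of finite sums $\sum_{n>p}Z_n$, where $Z_n$ is in the convex hull of $\{XX^*:X\in D_n\}$. Its norm closure contains $\frac34h\otimes h$. Otherwise, separation in the self-adjoint compact operators on $L$ would give a self-adjoint trace class operator $T$ with
$$0\le\sum_{n>p}\beta_n(T,L)=\sup_{Z\in\mathcal Z}{\rm Tr}\,TZ<\tfrac34\langle h,Th\rangle,$$
contrary to (B). Hence some $Z=\sum Z_n\in\mathcal Z$ satisfies $Z\le I$ and $\langle h,Zh\rangle\ge\frac12$.

Fix $n$ and write $Z_n=\sum_sp_sB_sB_s^*$, a convex combination with $B_s\in D_n$. Let $\mathcal K_n$ be the domain of the $B_s$. Some vector $e$ of an orthonormal basis of $\mathcal K_n$ satisfies
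$$\sigma^2:=\sum_sp_s|\langle h,B_se\rangle|^2\ge\frac1d\langle h,Z_nh\rangle.$$
If $\sigma=0$, take $X_n=0$. Otherwise take
$$X_n=\sigma^{-1}\sum_sp_s\overline{\langle h,B_se\rangle}\,B_s.$$
The Cauchy–Schwarz inequality gives $X_n\in D_n$ and $X_nX_n^*\le Z_n$. Moreover $\langle h,X_ne\rangle=\sigma$. This proves (2).

### *2. Orthogonalization*

Each $\phi_n$ in (U) is dominated by a multiple of a vector state, and so is a vector state. Proposition 1(c) gives $c$ and $\eta_1,\dots,\eta_J$, depending only on the data in (U). Sort the indices in (2) according to a vector $\eta_j$ with $|\eta_j|_{\phi_n}\ge c$, and keep the class contributing most to (2). For the retained indices we have a unit vector $\eta$ and vectors $\xi_n$ with
$$\sum\|X_n^*h\|^2\ge\frac1{2dJ},\qquad\omega_{\xi_n}\le\delta\phi_n,\qquad|\langle\eta,\xi_n\rangle|\ge c\sqrt\delta.$$
Let $\{e_{ni}\}_i$ be an orthonormal basis of $\mathcal K_n$. Since $\Phi_n\ge\delta\phi_n(\cdot)I$, each $\xi_n\otimes e_{ni}$ belongs to $C(\Phi_n)$.

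Take $\gamma_n$ and $R$ from Proposition 4(a), and define
$$\Gamma_{ni,mj}=R_{nm}\langle X_ne_{ni},X_me_{mj}\rangle.$$
By (2), the Gram matrix of the $X_ne_{ni}$ lies between $0$ and $I$. Schur multiplication by a correlation matrix preserves these bounds, so $0\le\Gamma\le I$. Take $\kappa_{ni}$ from Proposition 4(b), independent of the family $\{\gamma_n\}$.

Let $G$ be spanned by $L^\perp$, $h$, the $\xi_n$ and the ranges of the $X_n$. Proposition 2(b), applied to all these variables together, gives unitaries $u_n,v_{ni}\in\mathcal M'$ corresponding to $\gamma_n,\kappa_{ni}$. Set
$$Y_n=\frac1{3d}\Big(u_nX_n+\sqrt2\sum_i(v_{ni}\xi_n)\otimes e_{ni}\Big).$$
Then $Y_n\in\rho\,C(\Phi_n)$ with $\rho=(1+\sqrt2)/3<1$. For $n\neq m$, the mixed terms vanish by independence, and
$$9d^2\langle Y_ne_{ni},Y_me_{mj}\rangle=R_{nm}\langle\xi_n,\xi_m\rangle\langle X_ne_{ni},X_me_{mj}\rangle-\Gamma_{ni,mj}\langle\xi_n,\xi_m\rangle=0.$$
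Thus the $Y_n$ have mutually orthogonal ranges. Also $GY_n=(3d)^{-1}({\bf E}\gamma_n)X_n$. Therefore these ranges lie in $L$, and
$$\sum\|Y_n^*h\|^2\ge\frac{c^2\delta}{32\,d^3J}=:\varepsilon.$$
This constant does not depend on $L$, $h$ or $p$.

### *3. Solution of problem* [P]

Replace the $Y_n$ by realizations $V_n$, one at a time. At each step use Proposition 3, with $G$ spanned by $L^\perp$, $h$ and the current ranges of all the other operators. The equality $GV_n=GY_n$ keeps the ranges orthogonal and inside $L$, and gives $V_n^*h=Y_n^*h$. This solves [P].

### *4. Necessity*

This part does not use (U). Let $\{\Phi_n\}$ be stable. If $\mathcal M$ contained a nonzero compact operator, it would contain a nonzero projection $q$ of finite rank. The pinching on $q^\perp$ would give $\Phi_n(q)=0$ for all $n$, and the pinching on $\mathcal H$ would then give $q=0$.

Suppose now that (B) fails for $T$ and $L$. Extend $T$ by zero and rescale it so that $Th=h$ for a unit vector $h\in L$. Given an integer $r$, choose a finite dimensional subspace $G$ which reduces $T$, contains $h$ and $L^\perp$, and satisfies $\|TG^\perp\|_1\le1/r$. Choose unitaries $u_1,\dots,u_r\in\mathcal M'$ with the $u_iG$ mutually orthogonal, and put
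$$T'=\sum_{i=1}^ru_iTu_i^*,\qquad L'=\Big(\bigoplus_{i=1}^ru_i(G\ominus{\bf C}h)\Big)^\perp.$$
Then $\|T'\|\le\|T\|+1$, ${\rm Tr}\,L'T'L'\ge r-1$, and $u_i^*L'\subset L$ for each $i$. If $\{V_n\}$ realizes the pinching on $L'$, we get
$$r-1\le\sum_n{\rm Tr}\,V_n^*T'V_n\le\sum_n\min\{r\beta_n(T,L),\ d(\|T\|+1)\}.$$
By dominated convergence, the right side is $o(r)$ as $r\to\infty$. This contradiction completes the proof. $\diamondsuit\diamondsuit$

We can now derive the statement given in the Introduction. **In the three corollaries, $\mathcal M$ contains no nonzero compact operator.**

**Corollary 1.** *Let $\phi_n$ be vector states with $\sup\|\phi_n-\omega\|<2$ for some normal state $\omega$. They form a stable diagonal if and only if $\sum|y_n|^2_{\phi_n}=\infty$ for every Hilbert–Schmidt sequence of unit vectors $\{y_n\}$.*

**Proof.** We show that this condition is equivalent to (B). Suppose that (B) fails for $T,L$, where $Th=h$ and $\|h\|=1$. Let $S$ be the square root of the negative part of $T$, extended by zero, and write $\beta_n=\beta_n(T,L)$. For $x\in C(\phi_n)\cap L$ we have $|\langle h,x\rangle|^2\le\beta_n+\|Sx\|^2$. Hence
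$$\max_{x\in C(\phi_n)}\ \inf_{g\in L^\perp,\ \|z\|\le1}{\rm Re}\langle h+g-Sz,x\rangle\le\sqrt{\beta_n}.$$
Since $C(\phi_n)$ is convex and weakly compact, the minimax theorem gives vectors $y_n'=h+g_n-Sz_n$ with $|y'_n|_{\phi_n}\le\sqrt{\beta_n}+2^{-n}$. The three summands are orthogonal, so $\|y_n'\|\ge\|h+g_n\|\ge1$. As $L^\perp$ is finite dimensional, the vectors $y_n=y_n'/\|y_n'\|$ form a Hilbert–Schmidt sequence, and $\sum|y_n|_{\phi_n}^2<\infty$.

Conversely, let $\{y_n\}$ be a Hilbert–Schmidt sequence of unit vectors with $\sum|y_n|_{\phi_n}^2<\infty$. It is precompact. Choose unit vectors $h_1,\dots,h_k$ and indices $i(n)$ with $\|y_n-h_{i(n)}\|\le\frac14$. Choose a finite dimensional $G$ containing the $h_i$, with ${\rm dist}(y_n,G)\le1/(4k)$ for all $n$. Take unitaries $u_i\in\mathcal M'$ with the $u_iG$ mutually orthogonal. Then
$$\Big|\Big\langle\sum_iu_ih_i,\ u_{i(n)}y_n\Big\rangle\Big|\ge\frac12 .$$
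The sequence $\{u_{i(n)}y_n\}$ is still Hilbert–Schmidt, and $|u_{i(n)}y_n|_{\phi_n}=|y_n|_{\phi_n}$. So we may assume that $|\langle h,y_n\rangle|\ge a>0$ for a fixed unit vector $h$.

Write $y_n=Sz_n$ as in the definition, and put $S_0=(I-h\otimes h)S$. For $x\in C(\phi_n)$,
$$a|\langle h,x\rangle|\le|y_n|_{\phi_n}+\|S_0^*x\|.$$
Thus $T=a^2h\otimes h-2S_0S_0^*$ has the eigenvalue $a^2$ and satisfies $\beta_n(T,\mathcal H)\le2|y_n|^2_{\phi_n}$. So (B) fails. $\diamondsuit$

Suppose that $\mathcal M$ is finite dimensional. Fix a faithful vector state $\omega=\omega_\zeta$ and $r$ such that every state is at most $r\omega$. Then (U) holds for any sequence of states. Let $\delta_n$ be the largest number with $\phi_n\ge\delta_n\omega$. Every unit vector satisfies $|y|^2_{\phi_n}\ge\delta_n/r$. On the other hand, $\phi_n(q_n)\le\delta_n$ for some nonzero projection $q_n\in\mathcal M$, and the vectors $y_n=q_n\zeta/\|q_n\zeta\|\in\mathcal M\zeta$ satisfy $|y_n|^2_{\phi_n}\le\delta_n$. The criterion is therefore $\sum\delta_n=\infty$, which is the condition of [11].

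Next let $\mathcal M$ be generated by a normal operator $N$. Our standing assumption says that $N$ has no eigenvalue of finite multiplicity. Let $\mu$ be a probability measure with the same null sets as the spectral resolution of $N$.

**Corollary 2.** *Let $g_n\ge0$ satisfy $\int g_n^2\,d\mu=1$ and $\inf_n\int g_n\,d\mu>0$. The following are equivalent.*

(a) *Every subspace of finite codimension has an orthonormal basis $\{e_n\}$ such that the spectral measure of $N$ at $e_n$ is $g_n^2\,d\mu$.*

(b) *For every finite family $E_1,\dots,E_k$ of sets of positive measure,*
$$\sum_{n=1}^\infty\ \min_{1\le i\le k}\Big(\int_{E_i}g_n\,d\mu\Big)^2=\infty.$$

**Proof.** Write $\mathcal H=\int^\oplus\mathcal H_t\,d\mu(t)$, let $[y](t)=\|y(t)\|$, and let $\phi_n$ be the vector state given by $g_n^2\,d\mu$. Then $|y|_{\phi_n}=\int[y]g_n\,d\mu$. Moreover
$$\int|g_n^2-1|\,d\mu\le\|g_n-1\|_2\|g_n+1\|_2=2\Big(1-\big(\textstyle\int g_n\,d\mu\big)^2\Big)^{1/2},$$
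so Corollary 1 applies. Its condition implies (b): choose the $y_n$ among $k$ fixed unit vectors whose pointwise norms are $\mu(E_i)^{-1/2}1_{E_i}$.

Conversely, assume (b), and let $y_n=Sz_n$ be a Hilbert–Schmidt sequence of unit vectors. Choose $G$ finite dimensional with $\|G^\perp S\|_2\le\frac14$. For orthonormal bases $\{b_j\}$ of the domain of $S$ and $\{v_j\}$ of $G$, set
$$s=\Big(\sum_j[G^\perp Sb_j]^2\Big)^{1/2},\qquad w=\Big(\sum_j[v_j]^2\Big)^{1/2}.$$
Then $\|s\|_2\le\frac14$, $[G^\perp y_n]\le s$, and $[x]\le\|x\|w$ for $x\in G$. Take $\tau>0$ with $\tau\|w\|_2\le\frac14$, and a $\tau$-net $x_1,\dots,x_k$ in $\{Gy_n\}$. For each $n$ there is an $i$ such that
$$[y_n]\ge[x_i]-\tau w-s.$$
Since $\|x_i\|\ge\frac34>\|\tau w+s\|_2$, there are $a>0$ and sets $E_i$ of positive measure on which the right side is at least $a$. Hence $|y_n|_{\phi_n}\ge a\min_i\int_{E_i}g_n\,d\mu$, and the series of Corollary 1 diverges. $\diamondsuit$

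On $L^2[0,1]$, condition (a) asks for bases with prescribed moduli $|e_n|=g_n$. For example, let the $g_n$ of Corollary 2 be nonincreasing. Then $L^2[0,1]$ has such a basis if and only if $\sum g_n(t)^2=\infty$ for all $0<t<1$. This classical condition of Orlicz is necessary because $\sum\int_t^1|e_n|^2=\dim L^2[t,1]$. It implies (b) because $\int_Eg_n\ge|E\cap[0,t]|\,g_n(t)$.

Herrero [8] showed that a sequence inside the interior of $W_e(A)$ is a diagonal of $A$ if it has a limit point in that interior. Here is the corresponding fact for algebras.

**Corollary 3.** *If a sequence of vector states has a subsequence converging pointwise on $\mathcal M$ to a faithful normal state, then it is a stable diagonal.*

**Proof.** By the last assertion of Theorem 1, it suffices to check the conditions of Corollary 1 for a tail of that subsequence, which we call $\{\phi_n\}$. We claim that $\limsup\|\phi_n-\omega_y\|<2$ for every unit vector $y$.

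If not, then along a further subsequence there are projections $q_n\in\mathcal M$ with $\phi_n(q_n)\to0$ and $q_n^\perp y\to0$. Let $e\in\mathcal M$ be the projection onto $\overline{\mathcal M'y}$. Then $eq_n^\perp e\to0$ strongly. By Akemann's theorem ([12], III.5.4), a bounded strong$^*$ null sequence tends to zero uniformly on each relatively weakly compact subset of $\mathcal M_*$. Therefore
$$\phi_n(e)\le\phi_n(q_n)^{1/2}+\phi_n(eq_n^\perp e)^{1/2}\to0,$$
which contradicts faithfulness of the limit.

The claim gives (U) for a tail. By Proposition 1(b), it also gives $\liminf|y|_{\phi_n}>0$ for every unit vector $y$. A Hilbert–Schmidt sequence of unit vectors has a norm cluster point $y$, and $|y_n|_{\phi_n}\ge|y|_{\phi_n}-\|y-y_n\|$. So the terms of the series in Corollary 1 do not tend to zero. $\diamondsuit$

Take for $\mathcal M$ the commutant of a separable ${\rm II}_1$ factor in standard form, and let every $\phi_n$ be the trace. We recover the existence of an orthonormal basis of unitaries, first proved in [7], where the unitaries are even self-adjoint.

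## 3. Blocks of arbitrary size

Bourin's blocks may be infinite dimensional. We now allow this for algebras with properly infinite commutant. In that case $\mathcal H$ is the direct sum of infinitely many copies of itself as a representation of $\mathcal M$. By Stinespring's theorem, every normal unital completely positive map $\mathcal M\to{\rm L}(\mathcal K)$, with $\mathcal K\ne0$ separable, is then a compression, and it can be realized in any one of the copies.

**Theorem 2.** *Let $\mathcal M$ be infinite dimensional with properly infinite commutant, let $\omega$ be a faithful normal state, and let $0<\delta_n<1$. The following are equivalent.*

(a) *Every sequence of compressions, of any sizes, with $\Phi_n\ge\delta_n\omega(\cdot)I$ is a pinching of $\mathcal M$ on $\mathcal H$.*

(b) $\limsup\delta_n>0$.

**Proof that** (b) **implies** (a). Fix $0<\delta<\limsup\delta_n$. Let $\mathcal B$ be the linear space of vectors $y$ such that $\omega_y\le r\omega$ for some $r$. It is invariant under $\mathcal M'$ and contains a separating vector for $\mathcal M$, so it is dense.

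Write $\Phi_n=\delta_n\omega(\cdot)I+(1-\delta_n)\Psi_n$. Fix a unit vector $k_n\in\mathcal K_n$ and put $Q_n=I-k_n\otimes k_n$. We shall use the realizations
$$V_n=\sqrt{\delta_n}\,(y_n\otimes k_n+J_nQ_n)+\sqrt{1-\delta_n}\,W_n.\tag{3}$$
Here $y_n$ induces $\omega$ and is supported in finitely many copies. The isometries $J_n$ and $W_n$ realize $\omega(\cdot)I$ and $\Psi_n$ in two further copies, not used before.

Suppose that finitely many $V_m$ with orthogonal ranges have been chosen, and let $x$ be supported in finitely many copies. Let $\mathcal G$ be a finite sum of copies containing $x$ and all the copies used so far. Let $R$ be the orthocomplement in $\mathcal G$ of the ranges of the $V_m$.

We claim that $\mathcal B\cap R$ is dense in $R$. The operator $Q_lV_l^*J_m$ equals $\sqrt{\delta_m}\,Q_m$ if $l=m$, and vanishes otherwise. Hence
$$\Pi=I-\sum_m\delta_m^{-1/2}J_mQ_mV_m^*$$
is a bounded idempotent from $\mathcal G$ onto $R_0=\mathcal G\cap\bigcap_m\ker Q_mV_m^*$. It preserves $\mathcal B\cap\mathcal G$, because ${\rm ran}\,J_m\subset\mathcal B$. So $\mathcal B\cap R_0$ is dense in $R_0$. Since $R$ has finite codimension in $R_0$, the claim follows.

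If $Rx\ne0$, choose a unit vector $z_1\in\mathcal B\cap R$ with $|\langle z_1,x\rangle|^2\ge\frac12\|Rx\|^2$, and an integer $r\ge2$ with $\omega_{z_1}\le r\omega$. In $r-1$ distinct new copies, take vectors $z_2,\dots,z_r$ inducing the state $(r\omega-\omega_{z_1})/(r-1)$. We now average by a unitary matrix, as in [3]. The vectors
$$r^{-1/2}\sum_{l=1}^re^{2\pi{\rm i}jl/r}z_l,\qquad1\le j\le r,$$
are orthonormal, and each induces $\omega$. Use them as the $y_n$ in (3) for $r$ unused indices with $\delta_n\ge\delta$. The new ranges are orthogonal to each other and to the old ones, and the sum over the new indices satisfies
$$\sum\|V_n^*x\|^2\ge\delta|\langle z_1,x\rangle|^2\ge\tfrac\delta2\|Rx\|^2.$$

Whether or not $Rx=0$, end the stage by placing the first unused block entirely in new copies. Let $x$ run through a countable dense set of finitely supported vectors, each taken infinitely often. Then all blocks are placed and their ranges span $\mathcal H$. $\diamondsuit$

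The remaining implication comes from an example valid in any infinite dimensional $\mathcal M$.

**Proof that** (a) **implies** (b). Suppose that $\delta_n\to0$. Split the positive integers into finite intervals $I_0,I_1,\dots$ with $\delta_n\le2^{-j}$ on $I_j$. Since $\mathcal M$ contains an infinite orthogonal sequence of nonzero projections, we can choose mutually orthogonal nonzero projections $q_n\in\mathcal M$ such that $q_0=I-\sum_{n\ge1}q_n$ has infinite rank and
$$\omega(q_n)^{1/2}\le2^{-j}/|I_j|\qquad(n\in I_j).$$
Set
$$\phi_n=\delta_n\omega+(1-\delta_n)\frac{\omega(q_n\cdot q_n)}{\omega(q_n)}.$$
Suppose that an orthonormal basis $\{e_n\}$ induces these states, and put $x_n=q_n^\perp e_n$. Then $\|x_n\|^2\le\delta_n$ and, for $n\ne m$,
$$|\langle x_n,x_m\rangle|=|\langle e_n,(q_n+q_m)e_m\rangle|\le\omega(q_n)^{1/2}+\omega(q_m)^{1/2}.$$
So the Gram matrix of $\{x_n\}_{n\in I_j}$ has norm at most $3\cdot2^{-j}$, and $K=\sum x_n\otimes x_n$ is compact. But
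$$q_0Kq_0=\sum_nq_0e_n\otimes q_0e_n=q_0,$$
which is not compact. $\diamondsuit$

This example also shows that (U) is needed in Theorem 1. Take $\delta_n=1/(n+1)$. Given $T$ and $L$ as in (B), density of $\mathcal B\cap L$ in $L$ provides $y\in L$ with $\omega_y\le\omega$ and $\langle y,Ty\rangle>0$. Then $\beta_n(T,L)\ge\delta_n\langle y,Ty\rangle$, so (B) holds, although $\{\phi_n\}$ is not a diagonal. In particular, the condition $\sum\delta_n=\infty$, which suffices for states on a finite dimensional algebra, is insufficient for every algebra in Theorem 2.
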